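\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Lat}{\operatorname{Lat}}
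\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[The density problem]{Compact operators in CSL algebras:\\ the density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a commutative subspace lattice on a separable Hilbert space. We prove that the compact operators are $w^*$-dense in $\Alg\L$ if and only if $\L$ is completely compact, i.e., totally bounded in the strong operator topology uniformly over all matrix levels. For the lattice $\L(\G,\Sigma,\mu)$ of a closed cone $\Sigma$ in an abelian group, this happens exactly when every compact neighbourhood of the identity meets $\Sigma$ in a set of multiplicity.

We also show that the condition lies strictly between complete distributivity and strong compactness. There is a cone in $\bbR^2$ whose CSL algebra contains no non-zero operator of any Schatten class, although its compact operators are dense. Their singular values may even decay at any prescribed rate slower than all powers. On the other side, there is a strongly compact lattice whose algebra contains no non-zero compact operator.
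\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to identify the commutative subspace lattices (CSLs) $\L$ for which the compact operators in $\Alg\L$ form a $w^*$-dense subset. We call this property \textit{compact density}. We give a necessary and sufficient condition for it, and we prove that it is equivalent to neither of the two conditions with which it has traditionally been compared.

Nests have compact density by the theorem of Erdos \cite{Erd}. After Arveson \cite{Arv1} laid the foundations of the general theory, Laurie \cite{Lau} investigated how far that theorem extends, and for small operators the matter was soon settled. Laurie and Longstaff \cite{LL} showed that the rank-one operators in $\Alg\L$ span a dense subspace if and only if $\L$ is completely distributive. Hopenwasser, Laurie and Moore \cite{HLM} obtained the same criterion for the Hilbert--Schmidt operators. Compact operators behave differently: Froelich \cite{Fr} related their existence to sets of multiplicity, and he produced CSL algebras which contain a non-zero compact operator but no non-zero Hilbert--Schmidt operator. As for their density, Wagner \cite{Wag} proved that it forces $\L$ to be compact in the strong operator topology, a property studied further by Davidson and Pitts \cite{DP}. Thus
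\begin{equation}\label{chain}
\text{complete distributivity}\ \Longrightarrow\ \text{compact density}\ \Longrightarrow\ \text{strong compactness}.
\end{equation}
Katsoulis and Ramsey rely on the first implication in their duality theory for semicrossed products, and they record the characterization of compact density as an open problem \cite[Section 2]{KR}. The converse of the first implication is stated in passing in \cite{DW}, although only the direct implication is used there.

In Section~\ref{S:criterion} we solve the problem. Strong compactness says that every element of $\L$ is close to an element of one fixed finite sublattice. We ask for the same approximation, with a single finite sublattice, after $\L$ has been amplified by the subspaces of an auxiliary Hilbert space. Theorem~\ref{main} shows that this condition, \textit{complete compactness}, is equivalent to compact density. It also gives a local form of the criterion, from which it follows that compact density depends only on the isomorphism class of the lattice.

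Section~\ref{S:groups} deals with the lattices $\L(\G,\Sigma,\mu)$ of ordered abelian groups. In \cite{KR} the cone $\Sigma$ is required to be the closure of its interior. We drop that requirement, which turns out to be the same as complete distributivity. Theorem~\ref{groups} shows that compact density holds exactly when $\Sigma$ is a set of multiplicity in every neighbourhood of the identity.

The last two sections show that neither implication in (\ref{chain}) can be reversed. Theorem~\ref{Hamming} treats an explicit family of lattices built from Hamming cubes $\bbF_2^n$, in which complete distributivity sets in at scale $n$ and compact density already at scale $\sqrt n$. Theorem~\ref{plane} gives a counterexample in the plane, and it shows that the theorem of Hopenwasser, Laurie and Moore stops precisely at the Schatten classes. Finally, in Theorem~\ref{nocompact} we construct a strongly compact CSL whose algebra contains no non-zero compact operator. The uniformity over matrix levels in our criterion is therefore indispensable.

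\section{Complete compactness and the density theorem}\label{S:criterion}

All Hilbert spaces are separable, projections are identified with their ranges, and $[\,\cdot\,]$ denotes closed linear span. A CSL on $\H$ is a strongly closed lattice of commuting projections containing $0$ and $I$. Sublattices also contain $0$ and $I$. An \textit{interval} of $\L$ is a projection $L-L'$ with $L'\le L$ in $\L$. We use Arveson's theorem that $\Lat\Alg\L=\L$ \cite{Arv1}; see \cite{Dav} for the general theory.

We write $\K(\L)$ for the compact operators in $\Alg\L$. This is an ideal of $\Alg\L$, so compact density holds as soon as $I$ belongs to its $w^*$-closure. For $\xi,\eta\in\H\otimes\ell^2$ let
\[
\omega_{\xi,\eta}(T)=\langle (T\otimes 1)\xi,\eta\rangle,\qquad T\in B(\H).
\]
Every $w^*$-continuous functional $\omega$ on $B(\H)$ has this form, with $\|\xi\|=\|\eta\|=\|\omega\|^{1/2}$.

\begin{definition}\label{cc}
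For a CSL $\L$ on $\H$, let $\M(\L)$ be the set of projections on $\H\otimes\ell^2$ of the form
\[
(L_1\otimes p_1)\vee\dots\vee(L_k\otimes p_k),
\]
where $k\in\bbN$, $L_i\in\L$ and the $p_i$ are projections on $\ell^2$. We say that $\L$ is \textit{completely compact} if for every $\zeta\in\H$ and $\eps>0$ there is a finite sublattice $\F\subseteq\L$ with the following property: for every $P\in\M(\L)$ and every unit vector $e\in\ell^2$ there is $P'\in\M(\F)$ such that
\[
\|(P-P')(\zeta\otimes e)\|<\eps .
\]
\end{definition}

If $\ell^2$ is replaced by $\bbC$, the definition says that each set $\L\zeta$ is totally bounded. As $\L$ is strongly closed, this is the same as strong compactness. When $\L$ is the lattice of increasing subsets of an ordered measure space, the elements of $\M(\L)$ are simple increasing functions whose values are subspaces of $\ell^2$. Tensor products of CSLs with the full projection lattice were studied by Shulman and Todorov \cite{ST}. We only need the following elementary case.

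\begin{lemma}\label{finite}
Let $\F$ be a finite CSL with atoms $E_a$. Then $\M(\F)=\Lat(\Alg\F\otimes1)$, and each $P\in\M(\F)$ has the form $P=\sum_aE_a\otimes p_a$ with projections $p_a$.
\end{lemma}

\begin{proof}
Let $L_a$ be the least element of $\F$ containing $E_a$, and write $a\le b$ if $E_b\le L_a$. Then $\Alg\F=\sum_{a\le b}E_bB(\H)E_a$. A projection $P$ invariant under $\Alg\F\otimes1$ commutes with $\F'\otimes1$, and so $P=\sum_aE_a\otimes p_a$. Invariance under $E_bB(\H)E_a\otimes1$ gives $p_a\le p_b$ for $a\le b$. Hence $P=\bigvee_aL_a\otimes p_a\in\M(\F)$. The other inclusion is clear.
\end{proof}

The finite sublattices of $\L$ form a directed family, and $\Alg\L$ is the intersection of their algebras. Passing to preannihilators in the trace class, we obtain
\begin{equation}\label{preann}
(\Alg\L)_\perp=\overline{\textstyle\bigcup_{\F}(\Alg\F)_\perp}^{\,\|\cdot\|}.
\end{equation}

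The next lemma can be extracted from Arveson's theory of minimal algebras \cite{Arv1}, but a direct proof is short.

\begin{lemma}\label{ideal}
If $\J$ is a proper $w^*$-closed ideal of $\Alg\L$, then $E\J E=\{0\}$ for some non-zero interval $E$ of $\L$.
\end{lemma}

\begin{proof}
We may assume that $\H=L^2(X,m)$ with $m$ finite and that $\L\subseteq L^\infty(X,m)$. Then $\J$ is an $L^\infty(X,m)$-bimodule. Since $I\notin\J$, there are $\xi,\eta\in L^2(X,m;\ell^2)$ such that $\omega_{\xi,\eta}$ annihilates $\J$ and $\int\langle\xi(x),\eta(x)\rangle\,dm\neq0$. Choose $(a,b)$ in the essential range of $(\xi,\eta)$ with $\langle a,b\rangle\ne0$, and choose $\delta>0$ with $\delta(\|a\|+\|b\|+\delta)<|\langle a,b\rangle|$. The set
\[
B=\{x\mid \|\xi(x)-a\|<\delta,\ \|\eta(x)-b\|<\delta\}
\]
has positive measure. Let $P_B$ be the projection onto $L^2(B)$, and define $V_\xi,V_\eta\colon L^2(B)\to L^2(B)\otimes\ell^2$ by $V_\xi f=f\xi$ and $V_\eta f=f\eta$. The map $\Phi(T)=V_\eta^*(T\otimes1)V_\xi$ on $B(L^2(B))$ satisfies
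\[
\|\Phi(T)-\langle a,b\rangle T\|\le\delta(\|a\|+\|b\|+\delta)\|T\|,
\]
so it is injective. For $T\in P_B\J P_B$ and $f,g\in L^\infty(B)$ we have $\langle\Phi(T)f,g\rangle=\omega_{\xi,\eta}(M_g^*TM_f)=0$. Therefore $P_B\J P_B=\{0\}$.

The subspaces $L=[(\Alg\L)P_B\H]$ and $L'=[\J P_B\H]$ are invariant under $\Alg\L$, so they belong to $\L$. Moreover $L'\le L$, $\J L\subseteq L'$ and $P_B\le L-L'$. Take $E=L-L'$.
\end{proof}

We can now prove the density theorem.

\begin{theorem}\label{main}
For a CSL $\L$ on $\H$ the following are equivalent.
\begin{itemize}
\item[(i)] $\K(\L)$ is $w^*$-dense in $\Alg\L$.
\item[(ii)] $\L$ is completely compact.
\item[(iii)] For every $\zeta\in\H$ and $\eps>0$ there is a finite rank projection $Q$ on $\H$ such that
\[
\|(Q^\perp\otimes1)P(\zeta\otimes e)\|<\eps
\]
for all $P\in\M(\L)$ and all unit vectors $e\in\ell^2$.
\item[(iv)] $E\K(\L)E\neq\{0\}$ for every non-zero interval $E$ of $\L$.
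\end{itemize}
\end{theorem}

\begin{proof}
Let $\A=\Alg\L$. We abbreviate $T\otimes1$ to $T$, and we assume in (ii) and (iii) that $\|\zeta\|=1$. Clearly (i) implies (iv), and the converse is Lemma~\ref{ideal} applied to the $w^*$-closure of $\K(\L)$.

(i)$\Rightarrow$(iii). The bidual of $\K(\L)$ is its $w^*$-closure in $B(\H)$. By Goldstine's theorem, $I$ is a $w^*$-limit of contractions in $\K(\L)$. Given $\delta>0$, we can therefore find a contraction $K\in\K(\L)$ with $\|K^*\zeta-\zeta\|<\delta$. Let $P\in\M(\L)$ and let $v=\zeta\otimes e$ with $\|e\|=1$. Since $P$ is invariant under $K$,
\[
\operatorname{Re}\langle KPv,Pv\rangle=\operatorname{Re}\langle KPv,v\rangle=\operatorname{Re}\langle Pv,K^*v\rangle\ge\|Pv\|^2-\delta .
\]
Hence $\|KPv-Pv\|^2\le2\delta$. If $Q$ is a finite rank projection with $\|Q^\perp K\|<\delta$, then $\|Q^\perp Pv\|<\delta+\sqrt{2\delta}$ for all $P$ and $e$.

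(iii)$\Rightarrow$(i). We first construct a uniformly quasicentral approximate unit, by the averaging device of \cite{Arv2}. Apply (iii) to an orthonormal basis of a finite rank projection $Q$. It follows that for each $N\in\bbN$ there is a finite rank projection $Q'\ge Q$ with $\|Q'^\perp PQ\|\le1/N$ for all $P\in\M(\L)$. Starting from any finite rank projection $Q_0$, choose in this way $Q_0\le Q_1\le\dots\le Q_{N+1}$ with $\|Q_{j+1}^\perp PQ_j\|\le1/N$. Put $F_j=Q_j-Q_{j-1}$. For $1\le j\le N$,
\[
Q_j^\perp PQ_j=Q_{j+1}^\perp PQ_j+F_{j+1}PQ_{j-1}+F_{j+1}PF_j .
\]
The first two terms on the right have norm at most $1/N$, and $\|\sum_jF_{j+1}PF_j\|\le1$. Thus $\|\sum_{j=1}^NQ_j^\perp PQ_j\|\le3$. Consequently the finite rank operator $D_N=N^{-1}\sum_{j=1}^NQ_j$ satisfies $Q_0\le D_N\le I$ and
\[
\|D_NP-PD_N\|\le6/N,\qquad P\in\M(\L).
\]
By letting $Q_0$ increase to $I$ with $N$, we arrange that $D_N\to I$ strongly.

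Let $\F\subseteq\L$ be a finite sublattice and let $\omega=\omega_{\xi,\eta}\in(\Alg\F)_\perp$, with $\|\xi\|\|\eta\|=\|\omega\|$. By Lemma~\ref{finite}, the projection $P=[(\Alg\F)\xi]$ belongs to $\M(\L)$. Since $P\xi=\xi$ and $P\eta=0$,
\begin{equation}\label{small}
|\omega(D_N)|=|\langle(D_NP-PD_N)\xi,\eta\rangle|\le6\|\omega\|/N .
\end{equation}
By (\ref{preann}), the bound $|\omega(D_N)|\le 6\|\omega\|/N$ holds for all $\omega\in\A_\perp$.

Now regard the trace class as the dual of the compact operators, and let $\mathcal B$ be the $w^*$-closure of the unit ball of $\A_\perp$. Each $\omega\in\mathcal B$ satisfies $|\omega(D_N)|\le6/N$, and so $\omega(I)=0$. If $T\in\A$ is a contraction, then $\omega(T\,\cdot\,)$ also lies in $\mathcal B$, so that $\omega(T)=0$. Hence $\mathcal B\subseteq\A_\perp$, and $\A_\perp$ is $w^*$-closed by the Krein--\v Smulian theorem. The compact operators annihilated by $\A_\perp$ are exactly those in $\K(\L)$. By the bipolar theorem, every trace class functional which annihilates $\K(\L)$ lies in $\A_\perp$. This is (i).

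(ii)$\Rightarrow$(iii). If $\F$ has atoms $E_a$, let $Q$ be the projection onto $\spn\{E_a\zeta\}$. By Lemma~\ref{finite}, $Q^\perp P'(\zeta\otimes e)=0$ for all $P'\in\M(\F)$.

(iii)$\Rightarrow$(ii). For $P\in\M(\L)$ and a unit vector $e$, put $v=\zeta\otimes e$, $\xi=Pv$ and $\eta=P^\perp v$. Let $\Omega\subseteq\A_\perp$ be the set of all functionals $\omega_{\xi,\eta}$ obtained in this way. If $Q$ is as in (iii), enlarged so that $Q\zeta=\zeta$, then $\|\omega_{\xi,\eta}-\omega_{Q\xi,Q\eta}\|\le2\eps$. The functionals $\omega_{Q\xi,Q\eta}$ form a bounded subset of a finite dimensional space. Hence $\Omega$ is totally bounded. Given $\delta>0$, equation (\ref{preann}) now provides a single finite sublattice $\F$ such that every element of $\Omega$ is at distance less than $\delta^2$ from $(\Alg\F)_\perp$.

Fix $P$ and $e$. By Lemma~\ref{finite}, there is a finite dimensional $W\subseteq\ell^2$ with $\xi,\eta\in\H\otimes W$. As $W^\perp$ is infinite dimensional, we can choose $\alpha,\beta\in\H\otimes W^\perp$ of norm less than $\delta$ such that
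\[
\omega_{\xi+\alpha,\,\eta+\beta}=\omega_{\xi,\eta}+\omega_{\alpha,\beta}\in(\Alg\F)_\perp .
\]
The projection $P'=[(\Alg\F)(\xi+\alpha)]$ belongs to $\M(\F)$, fixes $\xi+\alpha$ and annihilates $\eta+\beta$. Therefore $P'v=\xi+P'^\perp\alpha-P'\beta$, and $\|(P-P')v\|<2\delta$.
\end{proof}

Taking $P=L\otimes1$ in (iii) recovers Wagner's theorem for CSLs. The local condition (iv) shows that complete compactness, like complete distributivity, is a property of the abstract lattice. (Compare the work of Eleftherakis \cite{El} on properties preserved by isomorphisms of CSLs.)

\beg{corollary}
Let $\theta\colon\L_1\to\L_2$ be a lattice isomorphism of CSLs. If $\L_1$ has compact density, then so does $\L_2$.
\end{corollary}

\begin{proof}
The map $\theta$ preserves arbitrary joins and meets, so $\L=\{L\oplus\theta(L)\mid L\in\L_1\}$ is a complete lattice of commuting projections, hence a CSL. Every non-zero interval of $\L$ has a non-zero first summand, and $\K(\L_1)\oplus0\subseteq\K(\L)$. Thus $\L$ satisfies (iv), and therefore (i). Now compress to the second summand.
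\end{proof}

\section{Ordered groups and sets of multiplicity}\label{S:groups}

Let $\G$ be a second countable locally compact abelian group, written additively, with Haar measure $\mu$. A \textit{closed cone} is a closed subsemigroup $\Sigma\subseteq\G$ with $\Sigma\cap(-\Sigma)=\{0\}$. We make no assumption on its interior. A Borel set $E$ is \textit{increasing} if $E+\Sigma\subseteq E$. With $P_E$ denoting the projection of $L^2(\G)$ onto $L^2(E)$, we obtain the CSL
\[
\L(\G,\Sigma,\mu)=\{P_E\mid E\subseteq\G\text{ increasing}\}.
\]
It is strongly closed because the lower limit of a sequence of increasing sets is increasing. Its algebra contains the multiplication operators $M_f$ and the translations $\lambda_s$, $s\in\Sigma$. It is also invariant under conjugation by $\lambda_s$ for every $s\in\G$.

We recall some harmonic analysis \cite{Rud}. The Fourier algebra $A(\G)$ consists of the functions $u(s)=\int_{\hat\G}w(\gamma)\overline{\gamma(s)}\,d\gamma$ with $w\in L^1(\hat\G)$, normed by $\|w\|_1$. A \textit{pseudofunction} is a functional $\langle S,u\rangle=\int\hat Sw$ on $A(\G)$ with $\hat S\in C_0(\hat\G)$. It is \textit{supported} in a closed set $C$ if it annihilates every $u$ whose support is compact and disjoint from $C$. A closed set which supports a non-zero pseudofunction is a \textit{set of multiplicity}. The Fourier multiplier $\lambda(S)$ with symbol $\hat S$ satisfies
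\begin{equation}\label{coeff}
\langle\lambda(S)f,g\rangle=\langle S,u\rangle,\qquad\text{where } u(s)=\langle\lambda_sf,g\rangle,
\end{equation}
and $M_h\lambda(S)$ is compact for $h\in C_c(\G)$.

For an operator $T$ on $L^2(\G)$, let $\supp T$ be the complement in $\G\times\G$ of the union of the open rectangles $V\times W$ with $P_VTP_W=0$. For $C\subseteq\G$ put $C^*=\{(s,t)\mid s-t\in C\}$. By (\ref{coeff}), if $S$ is supported in $C$, then $\supp\lambda(S)\subseteq C^*$. For $u\in A(\G)$ as above, let
\[
u\cdot T=\int_{\hat\G}w(\gamma)M_\gamma^*TM_\gamma\,d\gamma .
\]
The map $T\mapsto u\cdot T$ is a $w^*$-continuous $L^\infty(\G)$-bimodule map, and it multiplies the kernel of a Hilbert--Schmidt operator by $u(s-t)$. The following facts go back to \cite{Arv1,Fr}.

\begin{lemma}\label{support}
Let $T\in B(L^2(\G))$.
\begin{itemize}
\item[(i)] $T\in\Alg\L(\G,\Sigma,\mu)$ if and only if $\supp T\subseteq\Sigma^*$.
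\item[(ii)] If $C$ is closed, $\supp T\subseteq C^*$ and $C\cap\supp u=\emptyset$, then $u\cdot T=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a compact rectangle $C_1\times C_2$ misses $\supp T$. It is covered by finitely many open rectangles on which $T$ vanishes, so it splits into finitely many Borel rectangles on which $T$ vanishes. Hence $P_{C_1}TP_{C_2}=0$. By inner regularity the same holds for every Borel rectangle which misses $\supp T$.

(i) If $E$ is increasing, then $E^c\times E$ misses $\Sigma^*$, which gives one direction. Conversely, if $s-t\notin\Sigma$, choose open sets $V\ni s$ and $W\ni t$ with $(V-W)\cap\Sigma=\emptyset$. Then $W+\Sigma$ is an open increasing set which contains $W$ and is disjoint from $V$.

(ii) The bimodule property gives $\supp(u\cdot T)\subseteq C^*$. We also have $\supp(u\cdot T)\subseteq(\supp u)^*$: this is clear for Hilbert--Schmidt operators, and it follows in general by $w^*$-continuity. Thus $u\cdot T$ has empty support.
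\end{proof}

The passage between compact operators and pseudofunctions used in the next proof is due to Froelich \cite{Fr}; see also \cite{STT}.

\begin{theorem}\label{groups}
Let $\Sigma\subseteq\G$ be a closed cone and let $\L=\L(\G,\Sigma,\mu)$.
\begin{itemize}
\item[(i)] $\L$ has compact density if and only if $\Sigma\cap U$ is a set of multiplicity for every compact neighbourhood $U$ of $0$.
\item[(ii)] $\L$ is completely distributive if and only if $\mu(\Sigma\cap U)>0$ for every such $U$. This happens if and only if $\Sigma$ is the closure of its interior.
\item[(iii)] If $\mu(\Sigma)=0$, then $\Alg\L$ contains no non-zero operator of any Schatten class $\mathcal S_p$, $p<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
For each $U$ fix a non-empty open set $V$ with $\overline V-\overline V\subseteq U$.

(i) Assume compact density. There is a non-zero $K\in\K(\L)$ with $K=P_VKP_V$, and then $\supp K\subseteq(\Sigma\cap U)^*$. Choose $f,g$ with $\langle Kf,g\rangle\ne0$ and put
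\[
\hat S(\gamma)=\langle KM_\gamma f,M_\gamma g\rangle .
\]
This is a non-zero continuous function. It vanishes at infinity, because $M_\gamma f\to0$ weakly and $K$ is compact. Since $\langle S,u\rangle=\langle(u\cdot K)f,g\rangle$, Lemma~\ref{support}(ii) shows that $S$ is supported in $\Sigma\cap U$.

Conversely, let $\{U_n\}$ be a decreasing base of compact neighbourhoods of $0$, and let $S_n\neq0$ be a pseudofunction supported in $\Sigma\cap U_n$. After multiplying $S_n$ by a character and a scalar, we may assume that $\hat S_n(1)=\|\hat S_n\|_\infty=1$. Fix a compactly supported $v\in A(\G)$ which equals $1$ near $0$. For $\gamma\in\hat\G$ and large $n$,
\[
\hat S_n(\gamma)-1=\langle S_n,(\bar\gamma-1)v\rangle .
\]
Points are sets of spectral synthesis \cite[Section 2.6]{Rud}, so $(\bar\gamma-1)v$ is a norm limit of compactly supported functions in $A(\G)$ which vanish near $0$. Hence $\hat S_n\to1$ pointwise and boundedly, and $\lambda(S_n)\to I$ strongly. By Lemma~\ref{support}(i), $M_h\lambda(S_n)\in\K(\L)$ for all $h\in C_c(\G)$. Thus $I$ lies in the $w^*$-closure of $\K(\L)$.

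(ii) By \cite{HLM}, $\L$ is completely distributive if and only if the Hilbert--Schmidt operators are $w^*$-dense in $\Alg\L$. By Lemma~\ref{support}(i), such an operator belongs to $\Alg\L$ exactly when its kernel vanishes almost everywhere off $\Sigma^*$. If $\mu(\Sigma\cap U)=0$, then all of them have zero compression to $L^2(V)$, so they are not dense. If $\mu(\Sigma\cap U_n)>0$ for all $n$, let $S_n$ be normalized Haar measure on $\Sigma\cap U_n$. Then $\lambda(S_n)\to I$ strongly and the operators $M_h\lambda(S_n)$ are Hilbert--Schmidt.

In the latter case $(\Sigma\cap U)+(\Sigma\cap U)$ has non-empty interior by the theorem of Steinhaus. Hence $0$ is a limit of interior points of $\Sigma$, and by translation so is every point of $\Sigma$. The converse is clear.

(iii) Let $T,T'$ be non-zero elements of $\Alg\L$. The operators $\lambda_sM_f$ span a $w^*$-dense subspace of $B(L^2(\G))$, so $T\lambda_sM_fT'\ne0$ for some $s\in\G$ and $f\in L^\infty(\G)$. Then $T\cdot\lambda_sM_fT'\lambda_s^*$ is a non-zero element of $\Alg\L$. By induction and H\"older's inequality, if $\Alg\L$ contains a non-zero element of $\mathcal S_p$, then it contains a non-zero Hilbert--Schmidt operator. This is impossible when $\Sigma^*$ is a null set.
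\end{proof}

\section{Compact density without complete distributivity}\label{S:dense}

We begin with a family in which all three properties in (\ref{chain}) can be decided explicitly. Fix positive integers $n_k$ and positive reals $r_k$. Let $|\cdot|$ denote the Hamming weight on $\bbF_2^{n_k}$, and consider the group and the closed cone
\[
\G=\bbR\times\prod_{k=1}^\infty\bbF_2^{n_k},\qquad
\Sigma=\{(t,y)\mid |y_k|\le t\,r_k\text{ for all }k\}.
\]
The use of Chebyshev polynomials below is the one familiar from the approximation of the OR function \cite{NS}.

\begin{theorem}\label{Hamming}
Let $\L=\L(\G,\Sigma,\mu)$ with $\G$ and $\Sigma$ as above.
\begin{itemize}
\item[(i)] $\L$ is completely distributive if and only if $r_k/n_k\to\infty$.
\item[(ii)] $\L$ has compact density if and only if it is strongly compact, and this happens if and only if $r_k/\sqrt{n_k}\to\infty$.
\end{itemize}
In particular, for $n_k=k$ and $r_k=k^{2/3}$ the lattice has compact density but is not completely distributive.
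\end{theorem}

\begin{proof}
The sets $U=[-2t,2t]\times\{y\mid y_1=\dots=y_m=0\}$, with $t>0$ and $m\in\bbN$, form a base of neighbourhoods of $0$.

(i) If $r_k/n_k\to\infty$, then for each $t>0$ all but finitely many of the conditions $|y_k|\le tr_k$ are vacuous, and so $\mu(\Sigma\cap U)>0$. Suppose instead that $r_k\le Cn_k$ for infinitely many $k$, and take $2t<1/(2C)$. For each such $k$ the condition $|y_k|\le 2tr_k$ has probability at most $1/2$, and so $\mu(\Sigma\cap U)=0$. Now apply Theorem~\ref{groups}(ii).

(ii) Assume that $r_k/\sqrt{n_k}\to\infty$ and fix $U$. Let $\kappa_k$ be the uniform probability on the unit vectors of $\bbF_2^{n_k}$. At a non-trivial character, $\hat\kappa_k$ takes a value in $[-1,1-2/n_k]$. Let $d_k=\lfloor tr_k\rfloor$ and
\[
p_k(s)=\frac{T_{d_k}(s+2/n_k)}{T_{d_k}(1+2/n_k)},
\]
where $T_d$ is the Chebyshev polynomial of degree $d$. The signed measure $\nu_k=p_k(\kappa_k)$, formed with convolution powers, is supported on $\{|y_k|\le tr_k\}$ and satisfies $\hat\nu_k(1)=1$. Since $|T_d|\le1$ on $[-1,1]$ and $T_d(1+x)\ge1+d^2x$ for $x\ge0$, we have
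\[
\max_{\chi\ne1}|\hat\nu_k(\chi)|\le(1+2d_k^2/n_k)^{-1}\longrightarrow0 .
\]
Let $\upsilon$ be the uniform probability on $[t,2t]$. The function
\[
\hat S(\xi,\chi)=\hat\upsilon(\xi)\prod_{k>m}\hat\nu_k(\chi_k)
\]
on $\hat\G=\bbR\times\bigoplus_k\widehat{\bbF_2^{n_k}}$ is therefore non-zero and vanishes at infinity. Its partial products converge to it pointwise and boundedly, and they are transforms of measures supported in $\Sigma\cap U$. So $\Sigma\cap U$ is a set of multiplicity, and $\L$ has compact density by Theorem~\ref{groups}(i). Strong compactness follows from Theorem~\ref{main}.

Now suppose that $r_k\le C\sqrt{n_k}$ for $k$ in an infinite set. For these $k$ put $Z_k(y)=(|y_k|-n_k/2)/\sqrt{n_k}$. The sets $E_k=\{(s,y)\mid Cs\ge Z_k(y)\}$ are increasing. The $Z_k$ are independent and symmetric, with second moment $1/4$ and fourth moment at most $3/16$. By the Paley--Zygmund inequality, $Z_k>1/4$ with probability at least $3/32$. For $j\ne k$, the difference $E_j\setminus E_k$ contains
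\[
\{(s,y)\mid |s|<1/(4C),\ Z_j(y)<-1/4,\ Z_k(y)>1/4\}.
\]
These sets lie in a fixed compact set and their measures are bounded below. Hence $\{P_{E_k}\}$ has no strongly convergent subsequence.
\end{proof}

\begin{remark}
If $r_k/n_k\to0$, then $\mu(\Sigma)=0$, so there are no non-zero Schatten class operators in $\Alg\L$. In fact $\Sigma$ carries no non-zero measure $\nu$ with $\hat\nu\in C_0(\hat\G)$. Indeed, $\psi_k(y)=1-2|y_k|/n_k$ is an average of non-trivial characters of the $k$th factor, and $\psi_k\to1$ pointwise on $\Sigma$. For $f\in C_c(\G)$ the transform of $f\nu$ also vanishes at infinity, and so $\int f\,d\nu=\lim_k\int f\psi_k\,d\nu=0$. Thus measures cannot replace pseudofunctions in Theorem~\ref{groups}(i). This is an instance of the phenomenon discovered by Piatetski-Shapiro; see \cite{KL}.
\end{remark}

We next ask how small the operators in a dense set can be when $\L$ is not completely distributive. Write $s_n(T)$ for the singular values of $T$. If the ideal $\mathcal S_p\cap\Alg\L$ is dense for some $p<\infty$, then so are its powers, and $\L$ is completely distributive by \cite{HLM}. So a rate $s_n(T)=O(n^{-\delta})$ is excluded. We show that every slower rate occurs, already in the plane. The construction is a random one, in the tradition of Rudin's independent sets of multiplicity \cite{Rud2}.

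\begin{theorem}\label{plane}
Let $\{a_n\}$ decrease to $0$, with $n^\delta a_n\to\infty$ for every $\delta>0$. There is a closed cone $\Sigma\subseteq\bbR^2$ of Hausdorff dimension one such that $\L=\L(\bbR^2,\Sigma,\mu)$ has the following properties.
\begin{itemize}
\item[(i)] The operators $T\in\Alg\L$ with $s_n(T)=O(a_n)$ are $w^*$-dense in $\Alg\L$.
\item[(ii)] $\Alg\L$ contains no non-zero operator of any Schatten class. In particular, $\L$ is not completely distributive.
\end{itemize}
\end{theorem}

\begin{proof}
Put $b(r)=a_{\lceil r^3\rceil}$ and $\delta_k=4^{-k}$. The function $b$ is non-increasing, and $r^\delta b(r)\to\infty$ for every $\delta>0$. We choose inductively numbers $\Lambda_k$, and probability measures $\nu_k$ on finite sets $E_k\subseteq[0,\Lambda_k^{-1/2}]$, such that
\begin{itemize}
\item[(a)] $\Lambda_k\ge16^k$, \ $\Lambda_{k+1}\ge\Lambda_k^4$ \ and \ $\Lambda_{k+1}^{\delta_k}\ge k+1$;
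\item[(b)] $5r^{-\delta_k/3}\le b(r)$ for $r\ge\Lambda_k$;
\item[(c)] $\#E_k\le\Lambda_{k+1}^{\delta_k}$, \ and \ $|\hat\nu_k(\xi)|\le b(|\xi|)$ for $\Lambda_k\le|\xi|\le\Lambda_{k+1}$.
\end{itemize}
Conditions (a) and (b) only ask that each number be large enough. To obtain (c), suppose that $\Lambda_k$ has been chosen, and write $\Lambda=\Lambda_{k+1}$, $N=\lfloor\Lambda^{\delta_k}\rfloor$ and $\tau=\Lambda^{-\delta_k/3}$. Let $\upsilon$ be the uniform probability on $[0,\Lambda_k^{-1/2}]$, and let $\nu_k$ be the empirical measure of $N$ independent samples from $\upsilon$. By Hoeffding's inequality, for each $\xi$ the probability that $|\hat\nu_k(\xi)-\hat\upsilon(\xi)|>\tau$ is at most $4e^{-N\tau^2/4}$. The interval $[-\Lambda,\Lambda]$ has a $\tau$-net with at most $3\Lambda^2$ points, and both transforms are $1$-Lipschitz. So for large $\Lambda$ some sample satisfies $|\hat\nu_k-\hat\upsilon|\le3\tau$ on $[-\Lambda,\Lambda]$. For $\Lambda_k\le|\xi|\le\Lambda$ we then have
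\[
|\hat\nu_k(\xi)|\le2\Lambda_k^{1/2}|\xi|^{-1}+3\tau\le5|\xi|^{-\delta_k/3}\le b(|\xi|).
\]

Let $\Sigma$ be the closure of the semigroup generated by $\bbR^+\times\{0\}$ and the sets $\{2^{-k}\}\times E_k$, $k\in\bbN$. It lies in the first quadrant, so it is a closed cone.

Fix $R,k\in\bbN$ and let $(t,x)$ be an element of the semigroup with $t<R$. Write $x=x'+x''$, where $x'$ collects the summands from $E_1,\dots,E_k$. There are at most $2^kR$ such summands. By (a) and (c), $1+\sum_{j\le k}\#E_j\le\Lambda_{k+1}^{2\delta_k}$, so $x'$ takes at most $\Lambda_{k+1}^{2R2^{-k}}$ values. By (a), every element of $E_j$ is at most $2^{-j}\Lambda_j^{-1/4}$, and hence $0\le x''\le R\Lambda_{k+1}^{-1/4}$. Thus $\Sigma\cap\{t<R\}$ is covered by $\Lambda_{k+1}^{2R2^{-k}}$ closed rectangles with sides $R$ and $R\Lambda_{k+1}^{-1/4}$. Letting $k\to\infty$, we see that $\Sigma$ has Hausdorff dimension one. In particular $\mu(\Sigma)=0$, and (ii) follows from Theorem~\ref{groups}.

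For (i), let $\beta_m$ be the convolution of the uniform probability on $[0,2^{-m}]\times\{0\}$ with the images of all the $\nu_k$, $k\ge m$, under the maps $x\mapsto(2^{-k},x)$. This is a probability measure on $\Sigma\cap[0,3\cdot2^{-m}]^2$. It satisfies $|\hat\beta_m(\xi_1,\xi_2)|\le2^{m+1}/|\xi_1|$, and by (c) also $|\hat\beta_m(\xi_1,\xi_2)|\le b(|\xi_2|)$ when $|\xi_2|\ge\Lambda_m$. Therefore
\[
|\hat\beta_m(\xi)|\le b(\|\xi\|_\infty)\quad\text{for all sufficiently large }\|\xi\|_\infty .
\]
Let $K_m$ be the compression of convolution by $\beta_m$ to $L^2([-m,m]^2)$. Then $K_m\in\Alg\L$ and $K_m\to I$ strongly. For large $\ell$, the operator $K_m$ is also a compression of convolution by $\beta_m$ on the torus $(\bbR/\ell\bbZ)^2$, whose eigenvalues are $\hat\beta_m(\xi)$, $\xi\in(2\pi/\ell)\bbZ^2$. For large $n$, fewer than $n$ of these points satisfy $\|\xi\|_\infty<n^{1/3}$. Hence $s_n(K_m)\le b(n^{1/3})=a_n$ for large $n$. Finally, every $T\in\Alg\L$ is the $w^*$-limit of the operators $K_mT$, and $s_n(K_mT)\le\|T\|s_n(K_m)$.
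\end{proof}

\section{A compact lattice without compact operators}\label{S:compact}

In Theorem~\ref{Hamming}, strong compactness and compact density appear at the same threshold, so one might hope that the scalar form of Definition~\ref{cc} is enough. We now show that it is not. We need finite groups in which one step along a generating set joins any two large sets, while many steps still stay inside a set of uniqueness, in a quantitative sense. This is akin to Bourgain's example of a set of recurrence which is not a van der Corput set \cite{Bou}. We obtain the generating set by sampling, as in \cite{AR}, from a product measure on the cube.

For a polynomial $q$, let $\|q\|_1$ be the sum of the moduli of its coefficients.

\begin{lemma}\label{poly}
For all $R,D\in\bbN$ there are $\rho\in(0,1)$ and a real polynomial $q$ such that $q(0)=0$, $\|q\|_1<2$, and $1-q$ vanishes to order at least $D$ at each of $1,\rho,\dots,\rho^R$.
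\end{lemma}

\begin{proof}
Let $M=(R+1)D$. For an integer $N\ge2$ and $1\le i\le M$, put $k_i=N^i$ and $c_i=\prod_{j\ne i}k_j/(k_j-k_i)$. By Lagrange interpolation, $\sum_ic_ih(k_i)=h(0)$ for every polynomial $h$ of degree less than $M$. Hence $q_1(s)=\sum_ic_is^{k_i}$ satisfies $q_1(1)=1$ and $q_1^{(j)}(1)=0$ for $1\le j<M$. As $N\to\infty$, we have $c_1\to1$ and $c_i\to0$ for $i\ge2$. Fix $N$ so that $\|q_1\|_1<2$.

Write $1-q_1(s)=g(s)(1-s)^M$, where $g(0)=1$, and define $q$ by
\[
1-q(s)=g(s)\prod_{j=0}^R(1-\rho^{-j}s)^D .
\]
Then $q(0)=0$, and the coefficients of $q$ converge to those of $q_1$ as $\rho\to1$.
\end{proof}

We give $\bbF_2^n$ its normalized counting measure. For $\phi=\sum_\chi c_\chi\chi$ we put $\|\phi\|_A=\sum_\chi|c_\chi|$. This is an algebra norm, and the indicator function of a point has norm one. For $0<\rho<1$, let $\nu_\rho$ be the law of a random vector in $\bbF_2^n$ whose coordinates are independent and equal to $1$ with probability $(1-\rho)/2$. We need the following consequence of Borell's reverse hypercontractive inequality \cite{Bor}, which is in \cite[Section 3]{MORSS}: if $B,B'\subseteq\bbF_2^n$ have measure at least $\eps$, then
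\begin{equation}\label{reverse}
\langle\nu_\rho*1_B,1_{B'}\rangle\ge\eps^{2/(1-\rho)} .
\end{equation}

\begin{proposition}\label{block}
For all $R\in\bbN$ and $0<\eps<1$ there are $n\in\bbN$, a set $S\subseteq\bbF_2^n$ and a function $\phi$ on $\bbF_2^n$ such that
\begin{itemize}
\item[(i)] $B+S$ meets $B'$ whenever $B$ and $B'$ have measure at least $\eps$;
\item[(ii)] $\|\phi\|_A\le3$, $|\int\phi|\le\eps$, and $\phi=1$ on the set $S_{[R]}$ of sums of at most $R$ elements of $S$, the empty sum included.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{poly} with $D=6R+1$ to obtain $\rho$ and $q$, which do not depend on $n$. Let $S$ consist of $n^2$ independent samples $s_1,\dots,s_{n^2}$ from $\nu_\rho$, and let $\nu$ be their empirical measure. Put
\[
\psi(y)=\frac1n\sum_{i=1}^n(-1)^{y_i},\qquad y\in\bbF_2^n ,
\]
so that $\|\psi\|_A=1$. For large $n$ we can choose the sample so that
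\begin{itemize}
\item[(a)] $|\hat\nu(\chi)-\hat\nu_\rho(\chi)|\le n^{-1/3}$ for every character $\chi$;
\item[(b)] $|\psi(\sum_{i\in J}s_i)-\rho^{\#J}|\le n^{-1/3}$ for every set $J$ of at most $R$ indices.
\end{itemize}
Indeed, by Hoeffding's inequality each of the $2^n$ conditions in (a) fails with probability at most $2e^{-n^{4/3}/2}$. In (b), the value $\psi(\sum_{i\in J}s_i)$ is an average of $n$ independent signs with mean $\rho^{\#J}$. So each of these conditions, of which there are at most $(n^2+1)^R$, fails with probability at most $2e^{-n^{1/3}/2}$.

By (a), (\ref{reverse}) and Plancherel's theorem,
\[
\langle\nu*1_B,1_{B'}\rangle\ge\eps^{2/(1-\rho)}-n^{-1/3},
\]
which is positive for large $n$. This proves (i).

Since the characteristic is two, every element of $S_{[R]}$ is a sum as in (b). Hence $|1-q(\psi(y))|\le Cn^{-D/3}$ for $y\in S_{[R]}$, where $C$ depends only on $q$. The function $h=(1-q\circ\psi)1_{S_{[R]}}$ therefore satisfies
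\[
\|h\|_A\le C(n^2+1)^Rn^{-D/3}\longrightarrow0 .
\]
Let $\phi=q\circ\psi+h$. Then $\phi=1$ on $S_{[R]}$, and $\|\phi\|_A\le\|q\|_1+\|h\|_A\le3$ for large $n$. Finally, $\int\psi^2=1/n$ and $q(0)=0$, so $\int\phi\to0$.
\end{proof}

\begin{theorem}\label{nocompact}
There is a closed cone $\Sigma$ in the group $\G=\bbR\times\bbF_2^{\bbN}$ such that $\L=\L(\G,\Sigma,\mu)$ is compact in the strong operator topology and $\K(\L)=\{0\}$.
\end{theorem}

\begin{proof}
For each $k$, apply Proposition~\ref{block} with $R=k2^k$ and $\eps=2^{-k}$ to obtain $Y_k=\bbF_2^{n_k}$, $S_k$ and $\phi_k$. For $z\in Y_k$, let $|z|_k\in[0,\infty]$ be the least number of elements of $S_k$ with sum $z$. Put $Y=\prod_kY_k$, $\G=\bbR\times Y$ and
\[
\Sigma=\Big\{(t,y)\ \Big|\ \sum_k2^{-k}|y_k|_k\le t\Big\}.
\]
The sum is subadditive and lower semicontinuous in $y$, and it vanishes only at $0$. So $\Sigma$ is a closed cone. Fix $N\in\bbN$ and let $V=(-N,N)\times Y$.

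\smallskip
\noindent\textit{Claim 1: $\L$ is strongly compact.}

Let $E$ be increasing and let $f$ be the restriction of $1_E$ to $V$. Let $\bbE_k$ be the projection on $L^2(V)$ which averages over the coordinate $y_k$. Fix all coordinates of $y$ other than the $k$th. Let $B_t\subseteq Y_k$ be the corresponding section of $E$ at height $t$, and let $p(t)$ be its measure. Then $p$ is non-decreasing and $B_t+S_k\subseteq B_{t+2^{-k}}$. By Proposition~\ref{block}(i), $p(t)\ge2^{-k}$ implies $p(t+2^{-k})>1-2^{-k}$. Thus $p(t)(1-p(t))\le2^{-k}$ outside an interval of length $2^{-k}$. Integrating, we obtain
\[
\|f-\bbE_kf\|_2^2\le(2N+1)2^{-k}.
\]
The $\bbE_k$ are commuting projections, so $\Pi_m=\prod_{k>m}\bbE_k$ satisfies
\[
\|f-\Pi_mf\|_2^2\le\sum_{k>m}\|f-\bbE_kf\|_2^2\le(2N+1)2^{-m}.
\]
The function $\Pi_mf$ takes values in $[0,1]$, is non-decreasing in $t$, and depends on $y$ only through the finite group $Y_1\times\dots\times Y_m$. By Helly's selection theorem, such functions form a totally bounded subset of $L^2(V)$. Hence the indicator functions of increasing sets are totally bounded in $L^2(V)$, for every $N$. It follows that $\L\zeta$ is totally bounded for every bounded, compactly supported $\zeta$, and then for every $\zeta\in L^2(\G)$. This proves the claim.

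\smallskip
\noindent\textit{Claim 2: $\K(\L)=\{0\}$.}

Since $N$ is arbitrary, it suffices to consider $K\in\K(\L)$ with $K=P_VKP_V$. Let $k\ge2N$, and for $a\in Y_k$ put $V_a=\{(t,y)\in V\mid y_k=a\}$. If $|a-a'|_k>k2^k$, then the open increasing set $V_{a'}+\Sigma$ misses $V_a$, and so $P_{V_a}KP_{V_{a'}}=0$. Otherwise $\phi_k(a-a')=1$. Writing $\phi_k=\sum_\chi c_\chi\chi$, with $\chi$ running over the characters of $Y_k$, we conclude that
\[
K=\sum_{a,a'\in Y_k}\phi_k(a-a')P_{V_a}KP_{V_{a'}}=\sum_\chi c_\chi M_\chi KM_\chi^* .
\]
By Proposition~\ref{block}(ii), for every $f\in L^2(\G)$,
\[
\|Kf\|\le2^{-k}\|Kf\|+3\max_{1\ne\chi\in\hat Y_k}\|KM_\chi^*f\| .
\]
If $\chi_k$ is a non-trivial character of $Y_k$ for each $k$, then the $\chi_k$ are distinct characters of $Y$, and so $M_{\chi_k}^*f\to0$ weakly. As $K$ is compact, the maximum above tends to $0$. Hence $Kf=0$.
\end{proof}

\begin{remark}
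No single matrix level detects the failure of compact density in Theorem~\ref{nocompact}. Let $\L$ be any strongly compact CSL, and let $P=\sum_aE_a\otimes p_a\in\M(\L)$, where the $p_a$ act on $\bbC^n\subseteq\ell^2$. For a unit vector $e$, the function $a\mapsto\langle p_ae,e\rangle$ is increasing with values in $[0,1]$. So $\sum_a\langle p_ae,e\rangle E_a$ lies in the convex hull of $\L$, which is strongly totally bounded. By polarization, the set of all such $P$ is strongly totally bounded for each fixed $n$. Only the uniformity in $n$ is lost.
\end{remark}

Completely distributive CSLs are synthetic in the sense of Arveson \cite{Dav}. We do not know whether the same is true of all completely compact CSLs.

\begin{thebibliography}{99}

\bibitem{AR} N. Alon and Y. Roichman, \textit{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{Arv1} W. Arveson, \textit{Operator algebras and invariant subspaces}, Ann. of Math. (2) \textbf{100} (1974), 433--532.

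\bibitem{Arv2} W. Arveson, \textit{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Bor} C. Borell, \textit{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem{Bou} J. Bourgain, \textit{Ruzsa's problem on sets of recurrence}, Israel J. Math. \textbf{59} (1987), 150--166.

\bibitem{Dav} K. R. Davidson, \textit{Nest algebras}, Pitman Research Notes in Mathematics \textbf{191}, Longman, 1988.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \textit{Compactness and complete distributivity for commutative subspace lattices}, J. London Math. Soc. (2) \textbf{42} (1990), 147--159.

\bibitem{DW} K. R. Davidson and A. Wright, \textit{Operator algebras with unique preduals}, arXiv:0812.3159.

\bibitem{El} G. K. Eleftherakis, \textit{TRO equivalent algebras}, Houston J. Math. \textbf{38} (2012), 153--175.

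\bibitem{Erd} J. A. Erdos, \textit{Operators of finite rank in nest algebras}, J. London Math. Soc. \textbf{43} (1968), 391--397.

\bibitem{Fr} J. Froelich, \textit{Compact operators, invariant subspaces, and spectral synthesis}, J. Funct. Anal. \textbf{81} (1988), 1--37.

\bibitem{HLM} A. Hopenwasser, C. Laurie and R. Moore, \textit{Reflexive algebras with completely distributive subspace lattices}, J. Operator Theory \textbf{11} (1984), 91--108.

\bibitem{KR} E. G. Katsoulis and C. Ramsey, \textit{Crossed products of operator algebras: applications of Takai duality}, arXiv:1705.08729.

\bibitem{KL} A. S. Kechris and A. Louveau, \textit{Descriptive set theory and the structure of sets of uniqueness}, Cambridge University Press, 1987.

\bibitem{Lau} C. Laurie, \textit{On density of compact operators in reflexive algebras}, Indiana Univ. Math. J. \textbf{30} (1981), 1--16.

\bibitem{LL} C. Laurie and W. E. Longstaff, \textit{A note on rank-one operators in reflexive algebras}, Proc. Amer. Math. Soc. \textbf{89} (1983), 293--297.

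\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov, \textit{Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality}, Israel J. Math. \textbf{154} (2006), 299--336.

\bibitem{NS} N. Nisan and M. Szegedy, \textit{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994), 301--313.

\bibitem{Rud2} W. Rudin, \textit{Fourier--Stieltjes transforms of measures on independent sets}, Bull. Amer. Math. Soc. \textbf{66} (1960), 199--202.

\bibitem{Rud} W. Rudin, \textit{Fourier analysis on groups}, Interscience, 1962.

\bibitem{ST} V. S. Shulman and I. G. Todorov, \textit{On subspace lattices. I. Closedness type properties and tensor products}, Integral Equations Operator Theory \textbf{52} (2005), 561--579.

\bibitem{STT} V. S. Shulman, I. G. Todorov and L. Turowska, \textit{Sets of multiplicity and closable multipliers on group algebras}, J. Funct. Anal. \textbf{268} (2015), 1454--1508.

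\bibitem{Wag} B. H. Wagner, \textit{Weak limits of projections and compactness of subspace lattices}, Trans. Amer. Math. Soc. \textbf{304} (1987), 515--535.

\end{thebibliography}

\end{document}
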